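# When are graded modules sheaves on a stack? An answer to a question of Bell and Rogalski

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that graded modules over the first Weyl algebra in characteristic zero are the quasi-coherent sheaves on a quotient stack. Ferraro, Gaddis and Won extended this to simple $\mathbb Z$-graded domains of GK dimension two. We give a necessary and sufficient condition for such a description in every dimension and characteristic, for simple birationally commutative $\mathbb Z$-graded rings and for generalized Weyl and Bell–Rogalski algebras of every rank. This answers a question of Bell and Rogalski. In particular, there are simple counterexamples in every GK dimension at least three.

## 1. Introduction

### Previous results

Write $\operatorname{Gr}A$ for the category of graded right $A$-modules.

* Smith [Sm], building on Sierra [Si], proved that $\operatorname{Gr}A_1\simeq\operatorname{Qcoh}X$ for a quotient stack $X$, where $A_1$ is the first Weyl algebra in characteristic zero.
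* Won [W] treated the infinite-dimensional primitive quotients of $U(\mathfrak{sl}_2)$. When there are finite-dimensional modules, he passed to the quotient $\operatorname{QGr}A$ by these modules.
* Ferraro, Gaddis and Won [FGW] proved the strongest extension I know. Over an algebraically closed field of characteristic zero, Smith's theorem holds for every finitely generated simple $\mathbb Z$-graded domain of GK dimension two with all components nonzero. They also treat $\operatorname{QGr}A$ for the classical and quantum generalized Weyl algebras over $k[z]$ and $k[z^{\pm1}]$.

In all these results $A_0$ is a principal ideal domain. Bell and Rogalski [BR] constructed simple $\mathbb Z$-graded rings $B(Z,H,J)$ of every dimension, and asked in their introduction:

> Given a ring of the form $B(Z,H,J)$, is its category of $\mathbb Z$-graded modules equivalent to the category of quasi-coherent sheaves on some stack, as in Smith's work on the Weyl algebra?

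### Conventions

Throughout, $R$ is a commutative noetherian domain with fraction field $K$, and $\mathfrak m$ denotes a maximal ideal. Two $R$-modules are *locally isomorphic* if they become isomorphic over every $R_{\mathfrak m}$.

Smith's stack is a quotient by a group scheme of infinite type, so we allow flat presentations. A *qcqs stack* is the fpqc quotient of a groupoid $U_1\rightrightarrows U_0$ with flat source and target, where $U_0$ is affine and $U_1$ is a quasi-compact quasi-separated algebraic space. It is *geometric* if $U_1$ can also be chosen affine.

This covers all quasi-compact quasi-separated Artin stacks. It also covers all quotients $[Y/G]$ of such schemes by affine group schemes over a field. The former are geometric if their diagonal is affine, and the latter are geometric if $Y$ is separated.

If a commutative ring $C$ is graded by an abelian group $\Lambda$, put
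$$X_C=[\operatorname{Spec}C/\operatorname{Spec}\mathbb Z[\Lambda]].$$
This stack is geometric, and $\operatorname{Qcoh}X_C\simeq\operatorname{Gr}C$. Our non-existence statements exclude all equivalences of categories, with no linearity assumption.

### New results

**Theorem A.** Let $A\subseteq K[t^{\pm1};\sigma]$ be a simple graded subring with $A_0=R$ and all $A_n\ne0$. Assume that $A$ is generated by finitely many of the $A_n$, and that the normalization of $R$ is finite over $R$. The following are equivalent.

1. $\operatorname{Gr}A\simeq\operatorname{Qcoh}X$ for some qcqs stack $X$.
2. $\operatorname{Gr}A\simeq\operatorname{Qcoh}X_C$ for a commutative graded domain $C$ with $C_0=R$.
3. For every $n$, the left $R$-module $A_n$ and the right $R$-module $A_{-n}$ are locally isomorphic.

When these hold, there is exactly one geometric stack $X$, up to isomorphism, with $\operatorname{Qcoh}X\simeq\operatorname{Gr}A$.

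The ring $C$ is given explicitly in §4. Condition (3) is automatic when $R$ is Dedekind, so Theorem A contains the main theorems of [Sm] and, using [BR, Theorem 5.8], of [FGW]. It also shows that Smith's stack is the only geometric stack that works for $A_1$.

To state the other results, let $\sigma_1,\dots,\sigma_r$ be commuting automorphisms of $R$. Let $H_a,J_a$ be nonzero ideals fixed by $\sigma_b$ for all $b\neq a$. Put $H_{a,n}=\sigma_a^n(H_a)$ and $J_{a,n}=\sigma_a^n(J_a)$. For integers $i\le j$, put
$$L_a(i,j)=\prod_{i\le n<j}J_{a,n},\qquad L_a(j,i)=\prod_{i\le n<j}H_{a,n}.\tag{1}$$
Take any crossed product $\bigoplus_{n\in\mathbb Z^r}Rt_n$ for this action, with $t_0=1$. The associated *Bell–Rogalski algebra* is its subring
$$B=\bigoplus_{n\in\mathbb Z^r}L_1(0,n_1)\cdots L_r(0,n_r)\,t_n;$$
compare [GRW1, GRW2]. Taking $J_a=R$ and $H_a=(f_a)$ gives Bavula's generalized Weyl algebras and their cocycle twists.

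The ring $B(Z,H,J)$ is the case $r=1$ in which $V(HJ)$ lies in a closed set $Z$ with $Z\cap\sigma^nZ=\emptyset$ for all $n\ne0$.

**Theorem B (the Bell–Rogalski question).** Over any noetherian domain $R$, the category $\operatorname{Gr}B(Z,H,J)$ is equivalent to $\operatorname{Qcoh}X$ for a qcqs stack $X$ if and only if $J=DH$ for an invertible fractional ideal $D$. In that case one can take $X=X_C$.

For example, let $R=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$ and $\sigma(z_i)=q_iz_i$, with the $q_i$ multiplicatively independent. Let $Z$ be a closed point with ideal $\mathfrak p$. Then $B(Z,\mathfrak p^a,\mathfrak p^b)$ is a finitely generated simple domain of GK dimension $d+1$ ([BR, Proposition 2.18], [GRW1, §2]). For $d\ge2$, counting local generators shows that a stack exists exactly when $a=b$. So the unconditional statement of [FGW] fails in every GK dimension at least three.

**Theorem C.** Let $R$ be normal, and let $B$ be a Bell–Rogalski algebra of any rank, not necessarily simple. Put $N_a(\mathfrak m)=\{n:H_{a,n}J_{a,n}\subseteq\mathfrak m\}$. Then $\operatorname{Gr}B\simeq\operatorname{Qcoh}X$ for a geometric stack $X$ if and only if, for every $a$ and $\mathfrak m$, one of the following holds:

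* (i) $N_a(\mathfrak m)$ is empty.
* (ii) $N_a(\mathfrak m)=\{n\}$ and $(H_{a,n})_{\mathfrak m}\cong(J_{a,n})_{\mathfrak m}$.
* (iii) $N_a(\mathfrak m)$ is unbounded above and below, and for any two of its elements $n,n'$ there is $c\in K^\times$ with
$$(J_{a,n'})_{\mathfrak m}=c\,(J_{a,n})_{\mathfrak m},\qquad (H_{a,n'})_{\mathfrak m}=c^{-1}(H_{a,n})_{\mathfrak m}.$$

In that case one can take $X=X_C$.

Here are three immediate applications.

* The $\mathbb Z^r$-graded Weyl algebra $A_r(k)$ satisfies the criterion over every field $k$.
* The integral Weyl algebra $A_1(\mathbb Z)$ does not, since $z$ and $z+2$ generate different ideals of $\mathbb Z[z]_{(2,z)}$.
* Let $k$ be algebraically closed, $R=k[z]$, $\sigma(z)=z+1$, $J=R$ and $H=(f)$. In characteristic zero, the criterion says that no two distinct roots of $f$ differ by an integer. Thus the passage to $\operatorname{QGr}$ in [W, FGW] is necessary. In characteristic $p$, it says that roots differing by an element of $\mathbb F_p$ have equal multiplicities.

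Finally, we extend the results on $\operatorname{QGr}$ beyond generalized Weyl algebras. Define $\operatorname{QGr}A$ as the quotient of $\operatorname{Gr}A$ by the modules that are sums of submodules bounded in both directions. In the setting of [FGW] this agrees with their definition.

**Theorem D.** Let $R$ be Dedekind, and let $\sigma\in\operatorname{Aut}R$ have no finite orbit on maximal ideals. For every graded subring $A\subseteq K[t^{\pm1};\sigma]$ with $A_0=R$ and all $A_n\neq0$, there is a commutative graded domain $C$ with $\operatorname{QGr}A\simeq\operatorname{Qcoh}X_C$.

The main tool is Theorem 3.1, which says that an abstract equivalence with $\operatorname{Qcoh}X$ must send the shifts of $A$ to line bundles. The use of $\mathbb Z$-algebras follows Sierra [Si]. The construction of a graded ring from autoequivalences follows Artin–Zhang, as used in [Sm, W].

## 2. Tilings

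Fractional ideals are nonzero and finitely generated. If $R$ is normal, then $(M:M)=R$ for every fractional ideal $M$. Localizing gives the following fact.

**(N)** If $R$ is normal and $M,M'$ are locally isomorphic fractional ideals, then $M'=DM$ for a unique invertible fractional ideal, namely $D=(M':M)$.

A *tiling* $L$ on a nonempty set $I$ is a family of fractional ideals $L(i,j)$ such that
$$L(i,i)=R,\qquad L(i,j)L(j,l)\subseteq L(i,l).$$
An *$L$-module* $M$ is a family of $R$-modules $M(i)$ with associative, unital, $R$-bilinear maps $M(i)\times L(i,j)\to M(j)$. The modules $P_i=L(i,-)$ are finitely generated projective generators of $\operatorname{Mod}L$, and
$$\operatorname{Hom}(P_i,M)=M(i),\qquad \operatorname{Hom}(P_j,P_i)=L(i,j).$$

Fix $o\in I$. Let $\mathcal K$ be the module with $\mathcal K(i)=K$ for all $i$. It contains every $P_i$. After tensoring with $K$ all the $P_i$ become isomorphic, so $\operatorname{Hom}(M,\mathcal K)=\operatorname{Hom}_R(M(o),K)$. This gives:

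**(T1)** The module $\mathcal K$ is injective, and every map between its submodules is multiplication by an element of $K$. Every nonzero submodule of $\mathcal K$ has all components nonzero, and so contains a copy of every $P_i$.

Write $i\sim_{\mathfrak m}j$ if $L(i,j)L(j,i)\not\subseteq\mathfrak m$. Equivalently, $(P_i)_{\mathfrak m}\cong(P_j)_{\mathfrak m}$. We call the equivalence classes *$\mathfrak m$-classes*. We say that $L$ is *two-class* if there are at most two $\mathfrak m$-classes for every $\mathfrak m$.

A submodule of $P_i/\mathfrak mP_i$ is proper exactly when it vanishes at $i$. So there is a unique maximal submodule. Call the simple quotient $T_{i,\mathfrak m}$.

**(T2)** Every simple module is isomorphic to some $T_{i,\mathfrak m}$. This module depends only on the $\mathfrak m$-class of $i$, has endomorphism ring $R/\mathfrak m$, and is nonzero at $j$ exactly when $j\sim_{\mathfrak m}i$.

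Indeed, let $T$ be simple with $T(i)\neq0$. Every nonzero element of $T(i)$ generates $T$, so $T(i)\cong R/\mathfrak m$ for some $\mathfrak m$, and $T\cong T_{i,\mathfrak m}$. If $T(j)\ne0$, simplicity gives $T(i)L(i,j)L(j,i)=T(i)$, so $i\sim_{\mathfrak m}j$. The other assertions are immediate.

### The tiling of a graded ring

Let $\Gamma$ be an abelian group. Let $A=\bigoplus M_\gamma t_\gamma$ be a graded subring of a crossed product $\bigoplus_{\gamma\in\Gamma}Kt_\gamma$, with $t_0=1$, $M_0=R$ and all $M_\gamma\ne0$. Since $A_\gamma A_{-\gamma}\subseteq R$, each $M_\gamma$ is a fractional ideal.

If conjugation by each $t_\gamma$ preserves $R$, then
$$L_A(i,j)=t_iA_{j-i}t_j^{-1}$$
is a tiling on $\Gamma$. Letting $t_iat_j^{-1}$ act in degree $i$ as $a$ does gives $\operatorname{Gr}A\simeq\operatorname{Mod}L_A$. For a Bell–Rogalski algebra,
$$L_B(i,j)=\prod_a L_a(i_a,j_a).\tag{2}$$

In particular, let $C=\bigoplus C_\lambda u^\lambda\subseteq K[\Lambda]$ be a graded subring of a group algebra, with $C_0=R$ and all $C_\lambda\neq0$. Then $L_C(\lambda,\mu)=C_{\mu-\lambda}$. Its $\mathfrak m$-classes are the cosets of the subgroup
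$$\Lambda_{\mathfrak m}=\{\lambda:C_\lambda C_{-\lambda}\not\subseteq\mathfrak m\}.$$

A *commutative model* of a tiling $L$ consists of such a ring $C$ with $\Lambda$ free abelian, a map $\phi:I\to\Lambda$, and invertible fractional ideals $D_i$, satisfying:

* **(M1)** $L(i,j)=D_i^{-1}D_j\,C_{\phi(j)-\phi(i)}$ for all $i,j$.
* **(M2)** The induced map $I\to\Lambda/\Lambda_{\mathfrak m}$ is surjective for every $\mathfrak m$.

We use the following standard form of Morita theory, due to Freyd and Gabriel.

**(G)** Let $(Q_i)$ be a family of finitely generated projectives in a module category $\mathcal C$. The functor $M\mapsto(\operatorname{Hom}(Q_i,M))_i$ identifies the quotient of $\mathcal C$ by its kernel with the category of modules over the full subcategory on the $Q_i$.

**Lemma 2.1.** A commutative model gives $\operatorname{Mod}L\simeq\operatorname{Gr}C\simeq\operatorname{Qcoh}X_C$.

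*Proof.* The $L_C$-modules $Q_i=D_i^{-1}L_C(\phi(i),-)$ are finitely generated projective. By (M1), $\operatorname{Hom}(Q_j,Q_i)=L(i,j)$. If $\operatorname{Hom}(Q_i,M)=0$ for all $i$, then all $M(\phi(i))$ vanish. By (M2), $M(\lambda)_{\mathfrak m}=0$ for all $\lambda$ and $\mathfrak m$, so $M=0$. Now apply (G). ∎

## 3. Every stack gives a commutative model

Let $\Lambda$ be the free abelian group on symbols $e_i$ for $i\ne o$, and put $e_o=0$.

**Theorem 3.1.** Suppose $\operatorname{Mod}L\simeq\operatorname{Qcoh}X$ for a qcqs stack $X$. Assume that $X$ is geometric or that $L$ is two-class. Then the $P_i$ correspond to line bundles, and $L$ has a commutative model $C\subseteq K[\Lambda]$ with $\phi(i)=e_i$ and all $D_i=R$. If $X$ is geometric, then $X\cong X_C$.

*Proof.* Identify the two categories, and write $\mathcal O=\mathcal O_X$ and $P=P_o$. Let $p:U_0=\operatorname{Spec}S\to X$ be the atlas, chosen with $U_1$ affine if $X$ is geometric.

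The functor $p^*$ is exact and faithful, and preserves colimits and tensor products. By flat base change, its right adjoint $p_*$ has the property that $p^*p_*$ is pullback followed by pushforward along the two maps $U_1\to U_0$. So $p_*$ preserves filtered colimits, and it is exact if $U_1$ is affine. Consequently **each $p^*P_i$ is a finitely presented $S$-module, and is projective if $X$ is geometric.**

Also, $\mathcal O$ is a finitely generated $L$-module. Indeed, it is the directed union of its finitely generated submodules, and one of these pulls back to all of $S$.

Fitting ideals commute with base change, so they are defined for sheaves of finite type on $X$. Recall that a finite module with $\operatorname{Fitt}_{n-1}=0$ and $\operatorname{Fitt}_n=(1)$ is locally free of rank $n$ [St, Tag 07ZD].

**Step 1: if $0\ne M\subseteq\mathcal K$, then $p^*M$ is a faithful $S$-module.**

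By (T1), an element of $S$ that kills $p^*M$ kills every $p^*P_i$. Since $\mathcal O$ is a quotient of a sum of the $P_i$, that element kills $S$.

**Step 2: $\Gamma(X,\mathcal O)=R$, and the two resulting actions of $R$ on any object agree.**

Choose $n$ minimal with $\mathfrak f=\operatorname{Fitt}_n(P)\ne0$. This ideal is of finite type. Let $\iota:X^\circ\to X$ be the quasi-compact open complement of its zero locus. Then $\iota^*P$ is locally free of rank $n$.

The map $P\to Q:=\iota_*\iota^*P$ is injective. Otherwise its kernel would contain a copy of $P$, and so $\mathfrak f^sP=0$ for some minimal $s\geq1$. The nonzero submodule $\mathfrak f^{s-1}P$ would then be killed by $\mathfrak f$, contrary to Step 1.

The inclusion $P\subseteq Q$ is essential. Indeed, if $M\subseteq Q$ and $M\cap P=0$, then $\iota^*M=0$, so the inclusion $M\to Q$ is zero by adjunction. Since $\mathcal K$ is injective, $Q$ therefore embeds in $\mathcal K$. By (T1), $\operatorname{End}(\iota^*P)=\operatorname{End}(Q)$ is a subring of $K$.

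Let $E$ be the ring of natural endomorphisms of the functor $\iota^*$. This functor is exact and preserves sums, and the generators $P_i$ embed in $P$. So an element of $E$ is determined by its value on $P$. In particular, $E$ is a commutative domain.

The ring $E$ contains $\Theta=\Gamma(X^\circ,\mathcal O)$, acting by scalars. Evaluation at $\mathcal O$ is a ring retraction $\varepsilon:E\to\Theta$. By Cayley–Hamilton for the vector bundle $\iota^*P$, the ring $E$ is integral over $\Theta$. If $0\ne e\in E$, a monic equation for $e$ of least degree has nonzero constant term. Applying $\varepsilon$ to this equation shows that $\varepsilon(e)\ne0$. Thus $\varepsilon$ is injective.

Now let $r\in R$. Its action on the $L$-module $\mathcal O$ is a global function $\bar r$. Both $r$ and $\bar r$ define natural endomorphisms of the identity functor, and they agree on $\mathcal O$. Since $\varepsilon$ is injective, they agree on $\iota^*P$, and hence on $P\subseteq Q$. They therefore agree on every $P_i$, and so on every object.

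Conversely, any global function acts on $P$ as an element of $\operatorname{End}(P)=R$. By the same reasoning it acts as that element on every object. This proves Step 2.

**Step 3: $\mathcal O$ embeds in $\mathcal K$.**

A nonzero $r\in R$ acts injectively on the faithful module $p^*P$, so it is a non-zero-divisor in $S$. Thus $\mathcal O$ is $R$-torsion-free. Write $\mathcal O\otimes_RK\cong\mathcal K^\rho$. Since $\mathcal O$ is finitely generated, clearing denominators gives
$$\operatorname{Mat}_\rho(K)=\operatorname{End}(\mathcal O)\otimes_RK=K.$$
Hence $\rho=1$.

**Step 4: each $P_i$ is a line bundle.**

Suppose first that $X$ is geometric. The finite projective module $p^*P_i$ is faithful by Step 1, and embeds in $S$ by Step 3 and (T1). So it has rank one everywhere.

Now suppose instead that $L$ is two-class. It suffices to show that $\operatorname{Fitt}_1(P_i)=\mathcal O$, since a faithful, finitely generated, locally cyclic module is invertible.

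Assume not, and choose a maximal proper submodule $\mathfrak n\subset\mathcal O$ containing $\operatorname{Fitt}_1(P_i)$. Let $Y$ be the closed substack defined by $\mathfrak n$. The simple object $\mathcal O_Y$ is killed by some $\mathfrak m$. By Step 2, $\mathfrak m$ kills every sheaf on $Y$. Every sheaf of finite type on $Y$ is a vector bundle of constant rank, because its Fitting ideals are $0$ or $\mathcal O_Y$.

For every $l\in I$, Step 1 and Nakayama's lemma give $P_l|_Y\neq0$. This sheaf is a quotient of $P_l/\mathfrak mP_l$, so it has a unique maximal submodule, with quotient $T_{l,\mathfrak m}$. Hence every simple object killed by $\mathfrak m$ is killed by $\mathfrak n$. It follows that $\mathfrak n$ is the only maximal submodule of $\mathcal O$ containing $\mathfrak m\mathcal O$.

Choose a map $P_l\to\mathcal O$ whose image is not contained in $\mathfrak n$. By the preceding paragraph it is surjective modulo $\mathfrak m$. By Nakayama's lemma it is surjective after localizing at $\mathfrak m$. It is injective by Step 3 and (T1). Therefore
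$$P_l/\mathfrak mP_l\cong\mathcal O/\mathfrak m\mathcal O.$$
So $\Gamma(Y,-)=\operatorname{Hom}(P_l,-)$ is exact on $\operatorname{Qcoh}Y$. All vector bundles on $Y$ are then projective objects of $\operatorname{Qcoh}Y$. Their quotients are again vector bundles, so by induction on rank they are semisimple.

The bundle $F=P_i|_Y$ is semisimple with a unique maximal submodule, so $F=T_{i,\mathfrak m}$. Its rank $d$ is at least $2$, since $\operatorname{Fitt}_1(F)=0$. As $L$ is two-class, $\mathcal O_Y$ and $F$ are the only simple sheaves on $Y$. Moreover,
$$\operatorname{Hom}(\mathcal O_Y,F\otimes F^\vee)=\operatorname{End}(F)=R/\mathfrak m.$$
Thus $F\otimes F^\vee\cong\mathcal O_Y\oplus F^{\oplus b}$ for some $b$. Taking ranks gives $d^2=1+bd$, which is impossible for $d\ge2$.

**Step 5: construction of $C$.**

Compose the equivalence with tensoring by $P^{-1}$, so that $P=\mathcal O$. Steps 1–4 apply to the new equivalence. Now $\mathcal K=\mathcal O\otimes_RK$ is a sheaf of algebras. Each $P_i\subseteq\mathcal K$ is a line bundle with $KP_i=\mathcal K$, so it is locally generated by a unit of $\mathcal K$.

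For $\lambda=\sum\lambda_ie_i$, we may therefore define
$$P^\lambda=\prod_iP_i^{\lambda_i}\subseteq\mathcal K,\qquad C_\lambda=\{c\in K:cP^\lambda\subseteq\mathcal O\}.$$
By (T1), $C_\lambda\neq0$ and $\operatorname{Hom}(P^\mu,P^\lambda)=C_{\mu-\lambda}$. So $C=\bigoplus C_\lambda u^\lambda$ is a ring with $C_0=R$ and $C_{e_j-e_i}=L(i,j)$. This is (M1).

Tensoring with $P^\lambda$ is an autoequivalence taking $P$ to $P^\lambda$. Hence $P^\lambda$ is finitely generated projective, and so is a summand of a finite sum of the $P_i$. This gives
$$1\in\sum_iC_{\lambda-e_i}C_{e_i-\lambda},$$
which implies (M2).

**Step 6: identification of a geometric $X$.**

Put $\mathcal S=\bigoplus_\lambda P^{-\lambda}$. Then $X'=\operatorname{Spec}_X\mathcal S$ is a $\operatorname{Spec}\mathbb Z[\Lambda]$-torsor over $X$, and $\Gamma(X',\mathcal O_{X'})=C$.

The functor $\Gamma(X',-)$ is exact and preserves sums, because $\mathcal O=P$. For an $\mathcal S$-module $M$, multiplication gives $P_i^{-1}\otimes M\cong M$. So $\operatorname{Hom}(P_i,M)\cong\Gamma(X',M)$ for every $i$, and $\Gamma(X',-)$ detects zero objects. Thus $\mathcal O_{X'}$ is a finitely generated projective generator. Pullback along $X'\to\operatorname{Spec}C$ is therefore a tensor equivalence $\operatorname{Mod}C\simeq\operatorname{Qcoh}X'$.

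The scheme $U_0\times_XX'=\operatorname{Spec}S'$ is affine, and its map to $X'$ is affine and faithfully flat. By the tensor equivalence, $S'$ is faithfully flat over $C$, and
$$X'\times_{\operatorname{Spec}C}\operatorname{Spec}S'=\operatorname{Spec}S'.$$
By descent, the equivariant map $X'\to\operatorname{Spec}C$ is an isomorphism. Hence $X\cong X_C$. ∎

## 4. Two-class tilings

**Theorem 4.1.** Let $L$ be a two-class tiling.

(a) If $\operatorname{Mod}L\simeq\operatorname{Qcoh}X$ for a qcqs stack $X$, then for all $i,j$ there is an invertible fractional ideal $D$ with $L(i,j)=D\,L(j,i)$.

(b) Suppose that $R$ is normal, and that $L(i,j)$ and $L(j,i)$ are locally isomorphic for all $i,j$. Then $L$ has a commutative model $C$. Every geometric stack $X$ with $\operatorname{Qcoh}X\simeq\operatorname{Mod}L$ is isomorphic to $X_C$.

*Proof.* (a) Take the model from Theorem 3.1. By (M1) and (M2), the set of $\mathfrak m$-classes is in bijection with $\Lambda/\Lambda_{\mathfrak m}$. So $2\lambda\in\Lambda_{\mathfrak m}$ for every $\lambda$ and $\mathfrak m$, and hence $C_{2\lambda}C_{-2\lambda}=R$. Thus $C_{2\lambda}$ is invertible. Also,
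$$C_\lambda=C_{2\lambda}C_{-2\lambda}C_\lambda\subseteq C_{2\lambda}C_{-\lambda}\subseteq C_\lambda,$$
so $C_\lambda=C_{2\lambda}C_{-\lambda}$. Take $\lambda=e_j-e_i$.

(b) By (N), write $L(o,i)=\Delta_iL(i,o)$ with $\Delta_i$ invertible. Take $\Lambda$ as in §3, and put $u_i=u^{e_i}$. Define $C$ to be the $R$-subalgebra of $K[\Lambda]$ generated by
$$L(i,j)\,u_i^{-1}u_j,\qquad \Delta_iu_i^2,\qquad \Delta_i^{-1}u_i^{-2}\qquad(i,j\in I).\tag{3}$$

We compute its localization at $\mathfrak m$. Choose $c_i\in K^\times$, with $c_o=1$, so that $c_i^{-1}(P_i)_{\mathfrak m}\subseteq\mathcal K$ depends only on the $\mathfrak m$-class of $i$. Put $v_i=c_i^{-1}u_i$. In the variables $v_i$, the localized generators have the form (3), with coefficients
$$L'(i,j)=c_i^{-1}c_jL(i,j)_{\mathfrak m},\qquad \Delta_i'=c_i^2(\Delta_i)_{\mathfrak m}.$$

Within a class, $L'(i,j)=R_{\mathfrak m}$. If there is a second class, then $L'$ has a constant value $J$ from the class of $o$ to the other class, and a constant value $H$ in the reverse direction. By hypothesis $J=dH$ for some $d\in K^\times$. By the uniqueness in (N), $\Delta_i'$ equals $R_{\mathfrak m}$ on the class of $o$, and $dR_{\mathfrak m}$ on the other class.

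Put $\ell(\lambda)=\sum_{i\not\sim_{\mathfrak m}o}\lambda_i$. Then
$$C\otimes_RR_{\mathfrak m}=\bigoplus_\lambda F_{\ell(\lambda)}v^\lambda,\qquad F_{2s}=d^sR_{\mathfrak m},\quad F_{2s+1}=d^sJ.\tag{4}$$
If there is only one class, then $\ell=0$ and only $F_0=R_{\mathfrak m}$ occurs.

To verify (4), note that its right side is a ring, because $J^2=dHJ\subseteq dR_{\mathfrak m}$. It contains the generators (3). Conversely, those generators give $v^\lambda$ for all $\lambda\in\ker\ell$, together with $Jv_i$ and $(dv_i^2)^{\pm1}$ for $i$ in the second class. These generate the right side.

Formula (4) holds at every $\mathfrak m$. It shows that $C_0=R$, that all $C_\lambda\ne0$, and that $C_{e_j-e_i}=L(i,j)$. It also shows that $\lambda\in\Lambda_{\mathfrak m}$ whenever $\ell(\lambda)$ is even, which gives (M2). So $C$ is a commutative model.

For uniqueness, let $X$ be geometric with $\operatorname{Qcoh}X\simeq\operatorname{Mod}L$. By Theorem 3.1, $X\cong X_{C'}$ for a model $C'\subseteq K[\Lambda]$ with $C'_{e_j-e_i}=L(i,j)$. The proof of (a), together with (N), gives $C'_{\pm2e_i}=\Delta_i^{\pm1}$. Hence $C\subseteq C'$, with equality in degree $0$ and in every degree $e_i$.

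By (4), every degree differs from one of these by the degree of a homogeneous unit of $C\otimes_RR_{\mathfrak m}$. So the inclusion is an equality at every $\mathfrak m$, and $C=C'$. ∎

## 5. Proof of Theorem A

We show directly that $R$ is normal and that $L_A$ is two-class. These statements parallel parts of the classification in [BR], but the proofs need no assumption on the characteristic.

**Lemma 5.1.** Under the hypotheses of Theorem A, $R$ is normal and $\sigma(R)=R$.

*Proof.* Write $A_n=M_nt^n$, and let $\tilde R$ be the normalization of $R$. Since $A_{\pm1}R\subseteq A_{\pm1}$, we have
$$\sigma^{\pm1}(R)\subseteq(M_{\pm1}:M_{\pm1})\subseteq\tilde R.$$
So $\sigma(\tilde R)=\tilde R$, and $\tilde RA=A\tilde R$.

The set $\{a\in A:\tilde RAa\subseteq A\}$ is a two-sided ideal of $A$. It contains the conductor of $\tilde R$ in $R$, which is nonzero. By simplicity it contains $1$, so $\tilde R=R$. ∎

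**Lemma 5.2.** The tiling $L=L_A$ is two-class.

*Proof.* Fix $\mathfrak m$. If $\mathfrak m=0$ there is only one class, so assume $\mathfrak m\ne0$. Choose $N\geq1$ such that the $A_n$ with $|n|\le N$ generate $A$. Let $\Omega\subseteq\mathbb Z$ be an $\mathfrak m$-class. By (T2), it is the support of a simple graded module $T$.

*The class $\Omega$ is infinite.* Otherwise the nonzero ideal $\prod_{j\in\Omega}\sigma^{-j}(\mathfrak m)$ of $A_0$ would annihilate $T$, contradicting the simplicity of $A$.

*Consecutive elements of $\Omega$ differ by at most $N$.* If there were a larger gap after $i\in\Omega$, then $\bigoplus_{j\le i}T(j)$ would be a nonzero proper submodule of $T$.

*Arbitrarily far in either direction there are $N+1$ consecutive integers in a single class.* Put
$$\mathfrak b=L(0,1)L(1,0),\qquad \mathfrak c=\mathfrak b\,\sigma(\mathfrak b)\cdots\sigma^{N-1}(\mathfrak b).$$
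We have $L(n,n+1)L(n+1,n)=\sigma^n(\mathfrak b)$. So if $\sigma^n(\mathfrak c)\not\subseteq\mathfrak m$, then $n,\dots,n+N$ lie in one class.

Suppose that $\sigma^n(\mathfrak c)\subseteq\mathfrak m$ for all $n\ge n_0$. Then $\mathfrak a=\sum_{n\ge n_0}\sigma^n(\mathfrak c)$ is a nonzero proper ideal with $\sigma(\mathfrak a)\subseteq\mathfrak a$. The ascending chain of ideals $\sigma^{-s}(\mathfrak a)$ stabilizes, so $\sigma(\mathfrak a)=\mathfrak a$. Then $\mathfrak aA$ is a nonzero proper two-sided ideal, a contradiction. The negative direction is the same, using $\sigma^{-1}$.

By the bound on gaps, a class that is unbounded above meets every such block far enough to the right. So at most one class is unbounded above. Likewise, at most one class is unbounded below. Since every class is infinite, there are at most two. ∎

*Proof of Theorem A.* As $R$-modules, $L(0,n)=A_nt^{-n}$ is the left module $A_n$, and $L(n,0)=t^nA_{-n}$ is the right module $A_{-n}$. Also $L(i+1,j+1)=\sigma(L(i,j))$. So condition (3) says exactly that $L(i,j)$ and $L(j,i)$ are locally isomorphic for all $i,j$.

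Theorem 4.1(a) gives (1)⇒(3). Theorem 4.1(b) and Lemma 2.1 give (3)⇒(2) and the uniqueness statement. The implication (2)⇒(1) is clear. ∎

## 6. Proofs of Theorems B and C

Given nonzero ideals $H_n,J_n$ for $n\in\mathbb Z$, formula (1) defines a tiling on $\mathbb Z$. We call it a *chain*.

**Lemma 6.1.** Suppose we are given a family of pairwise disjoint closed sets $W\subseteq\operatorname{Spec}R$, nonzero ideals $H_W,J_W$ with $V(H_WJ_W)\subseteq W$, and subsets $N_W\subseteq\mathbb Z$. Assume that each $n$ lies in only finitely many $N_W$, and that
$$J_n=E_n\prod_{W:\,n\in N_W}J_W,\qquad H_n=E_n^{-1}\prod_{W:\,n\in N_W}H_W$$
with $E_n$ invertible. Assume also that each $W$ satisfies one of the following:

* (α) $|N_W|=1$, and $J_W=\Delta_WH_W$ with $\Delta_W$ invertible.
* (β) $N_W$ is unbounded above and below.

Then the chain has a commutative model.

*Proof.* In case (α), put $F^W_{2s}=\Delta_W^s$ and $F^W_{2s+1}=\Delta_W^sJ_W$ for $s\in\mathbb Z$. In case (β), put $F^W_s=J_W^s$ and $F^W_{-s}=H_W^s$ for $s\ge0$. In both cases
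$$F^W_0=R,\qquad F^W_1=J_W,\qquad F^W_{-1}=H_W,\qquad F^W_sF^W_{s'}\subseteq F^W_{s+s'},$$
and each $F^W_s$ agrees with $R$ away from $W$.

Put $\Lambda=\bigoplus_W\mathbb Ze_W$ and $C_\lambda=\prod_WF^W_{\lambda_W}$. Define $\phi$ and $D_n$ for all $n\in\mathbb Z$ by $\phi(0)=0$, $D_0=R$, and
$$\phi(n+1)-\phi(n)=\sum_{W:\,n\in N_W}e_W,\qquad D_{n+1}=D_nE_n.$$
For $i\le j$, the $W$-coordinate of $\phi(j)-\phi(i)$ is $|N_W\cap[i,j)|$. In case (α) this is $0$ or $1$. So (M1) follows from (1).

For (M2), if $\mathfrak m$ lies in no $W$, then $\Lambda_{\mathfrak m}=\Lambda$. If $\mathfrak m\in W$, then the $\mathfrak m$-class of $\lambda$ depends only on $\lambda_W$, and in case (α) only on its parity. The $W$-coordinate of $\phi$ takes both parities in case (α), and all integer values in case (β). ∎

### Proof of Theorem B

Put $H_n=\sigma^n(H)$ and $J_n=\sigma^n(J)$. The sets $W_n=V(H_nJ_n)$ are pairwise disjoint, so the tiling is two-class. Since $L(0,1)=J$ and $L(1,0)=H$, necessity follows from Theorem 4.1(a).

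Conversely, suppose $J=DH$. Apply Lemma 6.1 to the family $(W_n)$, with ideals $H_n,J_n$, and with $N_{W_n}=\{n\}$, $\Delta_{W_n}=\sigma^n(D)$ and $E_n=R$. Then apply Lemma 2.1. ∎

### Proof of Theorem C: sufficiency

Suppose each chain $L_a$ has a commutative model $C^{(a)}$, graded by $\Lambda_a$. Then the tiling (2) has the model $C_\lambda=\prod_aC^{(a)}_{\lambda_a}$, graded by $\bigoplus_a\Lambda_a$. So it suffices to treat one chain, and we drop the index $a$.

Put $Z_n=V(H_nJ_n)$. If $\mathfrak m\in Z_n\cap Z_{n'}$ with $n\neq n'$, then (iii) gives
$$(H_nJ_n)_{\mathfrak m}=(H_{n'}J_{n'})_{\mathfrak m}.$$
So $Z_n$ and $Z_{n'}$ coincide near $\mathfrak m$. Their intersection is therefore open and closed in both. Hence any two connected components of the sets $Z_n$ are equal or disjoint.

Let $W$ run over the distinct components, and let $N_W$ be the set of $n$ for which $W$ is a component of $Z_n$. Then $N_W=N(\mathfrak m)$ for every $\mathfrak m\in W$. Each $n$ lies in only finitely many $N_W$, because $R$ is noetherian.

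By the Chinese remainder theorem, $J_n=\prod_WJ_{n,W}$ and $H_n=\prod_WH_{n,W}$, where $W$ runs over the components of $Z_n$. Here each factor agrees with the original ideal at points of $W$, and with $R$ elsewhere. For each $W$, choose $n_W\in N_W$, and put $J_W=J_{n_W,W}$ and $H_W=H_{n_W,W}$.

If $|N_W|=1$, then (ii) and (N) give (α). Otherwise (iii) gives (β). In either case, put $E_{n,W}=(J_{n,W}:J_W)$ for $n\in N_W$. Checking at each maximal ideal, using normality and (iii), shows that $E_{n,W}$ is invertible and that
$$J_{n,W}=E_{n,W}J_W,\qquad H_{n,W}=E_{n,W}^{-1}H_W.$$
Now apply Lemma 6.1 with $E_n=\prod_{W:\,n\in N_W}E_{n,W}$, and then Lemma 2.1. ∎

### Proof of Theorem C: necessity

Fix $\mathfrak m$, and let $\Pi$ be the set of $\mathfrak m$-classes of $L=L_B$. For classes $x,y$ represented by $i,j$, put
$$\delta(x,y)=(L(i,j)L(j,i))_{\mathfrak m},$$
and let $[x,y]$ be the isomorphism class of the $R_{\mathfrak m}$-module $L(i,j)_{\mathfrak m}$. Neither depends on the representatives.

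Theorem 3.1 identifies $\Pi$ with the abelian group $\Lambda/\Lambda_{\mathfrak m}$. Both $\delta(x,y)$ and $[x,y]$ can be computed in $L_C$, so they are invariant under translation in this group.

Call $n\in N_a(\mathfrak m)$ a *wall in direction $a$*. It separates $\{i_a\le n\}$ from $\{i_a>n\}$ in $\mathbb Z^r$. By (2), the classes are the boxes cut out by the walls, and $\delta(x,y)$ is the product of the proper ideals $(H_{a,n}J_{a,n})_{\mathfrak m}$ over the walls separating $x$ from $y$.

Join two classes by an edge if exactly one wall separates them. The resulting graph is a Cartesian product of $r$ paths, each possibly infinite.

By Nakayama's lemma, $\delta(x,z)\delta(z,y)=\delta(x,y)$ holds exactly when no wall separates $z$ from both $x$ and $y$. Hence distinct classes $x,y$ are adjacent exactly when this equation forces $z\in\{x,y\}$. So adjacency is determined by $\delta$, and translations are graph automorphisms.

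In particular, all vertices have the same degree. Each factor path must therefore be a single vertex, a single edge, or a two-way infinite line. Correspondingly, $N_a(\mathfrak m)$ is empty, a singleton, or unbounded above and below.

If an edge from $x$ to $y$ crosses the wall $n$ in direction $a$ upwards, then $[x,y]$ is the class of $(J_{a,n})_{\mathfrak m}$ and $[y,x]$ is the class of $(H_{a,n})_{\mathfrak m}$.

*Suppose $N_a(\mathfrak m)=\{n\}$.* The multiset of labels $[x,y]$ on the edges leaving $x$ is independent of $x$. Compare two vertices that differ only in direction $a$. Their labels in all other directions agree. Cancelling those labels gives $(J_{a,n})_{\mathfrak m}\cong(H_{a,n})_{\mathfrak m}$, which is (ii).

*Suppose $N_a(\mathfrak m)$ is unbounded above and below.* Let $x,y,z$ be consecutive vertices in direction $a$, separated by consecutive walls $n,n'$. Then $y$ is the only common neighbour of $x$ and $z$. By translation invariance, $x+z-y$ is also a common neighbour. Hence $z-y=y-x$.

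Translation by $y-x$ therefore takes $(x,y)$ to $(y,z)$. So there are $c,c'\in K^\times$ with
$$(J_{a,n'})_{\mathfrak m}=c\,(J_{a,n})_{\mathfrak m},\qquad (H_{a,n'})_{\mathfrak m}=c'(H_{a,n})_{\mathfrak m}.$$
We also have $\delta(x,y)=\delta(y,z)$. By normality, this forces $cc'\in R_{\mathfrak m}^\times$, so we may take $c'=c^{-1}$. This proves (iii) for consecutive walls, and hence for all pairs of walls. ∎

## 7. Proof of Theorem D

Let $L=L_A$ and $\mathfrak b=L(0,1)L(1,0)$. Then $n\not\sim_{\mathfrak m}n+1$ exactly when $\sigma^{-n}(\mathfrak m)$ lies in the finite set $V(\mathfrak b)$. For each $\mathfrak m$ this happens for only finitely many $n$. So there are at most two infinite $\mathfrak m$-classes, and together they contain all but finitely many integers.

Call $\mathfrak m$ *bad for $i$* if the $\mathfrak m$-class of $i$ is finite. In that case there are $a<i\le b$ such that $\sigma^{-a}(\mathfrak m)$ and $\sigma^{-b}(\mathfrak m)$ lie in $V(\mathfrak b)$. Since orbits are infinite, this pair of points determines $b-a$, and so leaves finitely many choices for $a$. Hence only finitely many $\mathfrak m$ are bad for a given $i$.

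Fix $i$, and choose an integer $N$ that lies in an infinite class at each of these bad ideals. Let $\mathfrak a$ be the fractional ideal that agrees with $L(N,i)^{-1}$ at the bad ideals and with $L(i,N)$ elsewhere. Put
$$Q_i=P_i+\mathfrak aP_N\subseteq\mathcal K.$$
At the bad ideals, $P_i$ is locally contained in $\mathfrak aP_N$. At all other maximal ideals the reverse inclusion holds. So we can write $1=r+s$ in $R$ with $rP_i\subseteq\mathfrak aP_N$ and $s\mathfrak aP_N\subseteq P_i$. The map $x\mapsto(sx,rx)$ splits the surjection $P_i\oplus\mathfrak aP_N\to Q_i$. Thus $Q_i$ is finitely generated projective.

At every $\mathfrak m$, the module $(Q_i)_{\mathfrak m}$ is isomorphic to $(P_j)_{\mathfrak m}$ for some $j$ in an infinite class. If $\mathfrak m$ is not bad for $i$, one can take $j=i$. Therefore $L'(i,j)=\operatorname{Hom}(Q_j,Q_i)$ is a two-class tiling. Since $R$ is Dedekind, Theorem 4.1(b) and Lemma 2.1 give $\operatorname{Mod}L'\simeq\operatorname{Qcoh}X_C$.

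By (G), $\operatorname{Mod}L'$ is the quotient of $\operatorname{Gr}A$ by
$$\mathcal T=\{M: M(j)_{\mathfrak m}=0\text{ whenever the $\mathfrak m$-class of $j$ is infinite}\}.$$
Since $M(j)_{\mathfrak m}$ depends up to isomorphism only on the class of $j$, sums of bounded modules belong to $\mathcal T$.

Conversely, a finitely generated $M\in\mathcal T$ has $M\otimes_RK=0$, so it is killed by a nonzero element of $R$. Thus $M_{\mathfrak m}\ne0$ for only finitely many $\mathfrak m$. Each $M_{\mathfrak m}$ has only finitely many nonzero components, so $M$ is bounded. Hence $\mathcal T$ consists exactly of the sums of bounded modules, and
$$\operatorname{QGr}A\simeq\operatorname{Mod}L'\simeq\operatorname{Qcoh}X_C.\qquad∎$$
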